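\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.1in]{geometry}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Hn}{\mathcal{H}^n}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\restrict}{\llcorner}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Sphere theorems for distributional curvatures]{Alexandrov sphere theorems for distributional higher-order mean curvatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

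\begin{abstract}
Let $2\le k\le n$. We consider $(k-1)$-convex domains in $\R^{n+1}$ which converge in volume and perimeter, and whose $k$-th mean curvatures tend to a constant only in the sense of \emph{distributions}. No bound on these curvatures is assumed. We prove that the limit is a finite union of equal balls, unless the boundaries fold back on themselves, and we show that this proviso cannot be dropped. In particular, the Alexandrov--Ros theorem holds for $(k-1)$-convex critical points in the energy space $W^{2,k-1}$. For the scalar curvature this space is $W^{2,1}$, in every dimension.
\end{abstract}

\maketitle
\tableofcontents
\noindent{\small MSC-classes 2020: 53C24, 53C65, 49Q20.}

\section{Introduction}

\subsection{Background and motivation}
Sphere theorems classify the critical points of isoperimetric problems. One would therefore like to have them wherever the functional is defined, and in a form that survives weak limits. Let $H_k$ be the normalized $k$-th elementary symmetric function of the principal curvatures. The classical statement is the following \cite{Al,Ros,MR}.

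\begin{theorem*}[Alexandrov, Ros]
A bounded connected $C^2$-domain of $\R^{n+1}$ on whose boundary $H_k$ is constant, for some $k\in\{1,\dots,n\}$, is a ball.
\end{theorem*}

The equation $H_k=\lambda$ is the Euler--Lagrange equation of $\int_{\partial\Omega}H_{k-1}$ at fixed volume \cite{Re}. For $k=1$, Delgadino and Maggi \cite{DM} proved that a set of finite perimeter which solves it weakly is a finite union of equal balls. They deduced the same for the limit of a sequence which converges in volume and perimeter, and whose mean curvatures tend to a constant as distributions.

For $k\ge2$ the theorem was extended to convex bodies by Schneider \cite{Schn}, to sets of positive reach by Hug and Santilli \cite{HS}, and to $W^{2,n}$-domains by Santilli and Valentini \cite{SV}. The last two results assume $H_1,\dots,H_{k-1}\ge0$, a condition that we call \emph{$(k-1)$-convexity}. Santilli \cite{Sa} treated sequences of bounded total curvature for which $H_k$ converges in $L^1$, under further conditions on the mean curvatures. Gavitone, Masiello, Paoli and Poggesi \cite{GMPP} obtained quantitative results for deviations of $L^1$ type. In the smooth setting, Yau, You and Zhang \cite{YYZ} have recently removed embeddedness for $k=2$.

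In all these results with $k\geq 2$, the curvature $H_k$ is a function or a finite measure. This is one order more than the variational problem provides, since the functional controls only $H_{k-1}$. The weak continuity theorems for Hessian and curvature measures \cite{TW,DWZ} do not bridge the gap, as they require $H_k\ge0$. With no sign condition at all, distributional solutions of the analogous Hessian equations are flexible \cite{LP,LQ}. We prove here that a sign on the \emph{lower} curvatures is enough for rigidity.

\subsection{Weak limits and sphere theorem}
Throughout the paper $2\le k\le n$. A \emph{$W^{2,k-1}$-domain} is a bounded open set which is locally the subgraph of a continuous $W^{2,k-1}$-function whose graph map satisfies Lusin's condition (N). Such a domain has a distributional $k$-th mean curvature $\bH_k(\Omega)$, namely the normalized first variation of $\int H_{k-1}$; see Definition \ref{def weak}. For a $C^2$-domain with exterior normal $\nu$,
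\[
\bH_k(\Omega)[X]=\int_{\partial\Omega}H_k\,X\cdot\nu\,d\Hn .
\]

Suppose that domains $\Omega_j$, with normals $\nu_j$, converge to a set $E$ of finite perimeter. We say that the sequence has \emph{no folds at} $x\in\partial^*E$ if there are an open set $V\ni x$, a unit vector $e$ with $e\cdot\nu_E(x)>0$, and $c_0>0$ such that
\begin{equation}\label{nofold}
\lim_{j\to\infty}\int_{V\cap\partial\Omega_j\cap\{(\nu_E(x)+k\nu_j)\cdot e<c_0\}}(1+H_1+\dots+H_{k-1})\,d\Hn=0 .
\end{equation}
This holds if near $x$ the $\Omega_j$ are subgraphs, of arbitrary slope, in a direction $e$ with $e\cdot\nu_E(x)>0$: the domain of integration is then empty for small $c_0$.

\begin{thm}\label{thmA}
Let $\Omega_j$ be $(k-1)$-convex $W^{2,k-1}$-domains contained in a fixed ball. Let $E$ be a set of finite perimeter and positive volume, and let $\lambda\in\R$. Assume that
\begin{enumerate}
\item $|\Omega_j\triangle E|\to0$ and $\Hn(\partial\Omega_j)\to\Hn(\partial^*E)$;
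\item $\bH_k(\Omega_j)[X]\to\int_{\partial^*E}\lambda\,X\cdot\nu_E\,d\Hn$ for every $X\in C^\infty_c(\R^{n+1},\R^{n+1})$;
\item the sequence has no folds at $\Hn$ a.e.\ point of $\partial^*E$.
\end{enumerate}
Then $\lambda>0$, and $E$ is, up to a null set, a finite union of disjoint open balls of radius $\lambda^{-1/k}$. Moreover $\int_{\partial\Omega_j}H_{k-1}\,d\Hn\to\int_{\partial^*E}H_{k-1}\,d\Hn$.
\end{thm}

To our knowledge this is new also for smooth $\Omega_j$. In that case $H_k$ may change sign and $\int|H_k|$ may diverge. Hypotheses (1) and (2) are those of the Delgadino--Maggi compactness theorem. Hypothesis (3) has no counterpart for $k=1$, but for every $k\ge2$ the theorem is false without it (Theorem \ref{example}). Folds are not restricted in \cite{Sa,GMPP}, where the convergence of $H_k$ is much stronger.

For graphs, (1) and (3) are automatic. We say that $\Omega_j\to\Omega$ \emph{as graphs} if the following holds. The boundary of the bounded open set $\Omega$ is covered by finitely many open cylinders, and $\Omega_j=\Omega$ outside a fixed compact subset of their union. In each cylinder $O\times J$, the sets $\Omega_j$ and $\Omega$ are the subgraphs of continuous functions $u_j,u:O\to J$, with $u\in W^{1,1}(O)$ and $u_j\to u$ uniformly. No second derivatives of $u$ are required.

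\begin{thm}\label{thmB}
Let $(k-1)$-convex $W^{2,k-1}$-domains $\Omega_j$ converge as graphs to a connected set $\Omega$. If hypothesis \textup{(2)} holds with $E=\Omega$, then $\Omega$ is a ball.
\end{thm}

A constant sequence gives the sphere theorem in the energy space.

\begin{thm}\label{thmC}
A connected $(k-1)$-convex $W^{2,k-1}$-domain which is a critical point of $\int_{\partial\Omega}H_{k-1}\,d\Hn$ at fixed volume is a ball.
\end{thm}

Theorem \ref{thmC} contains the sphere theorem of \cite{SV} for domains which are locally $W^{2,n}$-subgraphs; see Remark \ref{rmk weak}. Theorem \ref{thmB}, applied to outer parallel bodies, contains Schneider's theorem. We keep the $(k-1)$-convexity hypothesis of \cite{HS,SV} and do not decide to what extent it can be relaxed.

\subsection{The curvature of a weak limit}
The central step is Theorem \ref{pointwise}. It states that the distributional equation forces the \emph{pointwise} inequality $H_k\ge\lambda$ at almost every point where the limit is touched by a ball from inside. The Montiel--Ros argument \cite{MR} then applies.

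The mechanism is visible in the following identity, valid on a smooth closed hypersurface for every unit vector $m$ and every smooth function $\phi$. With $S_l=\binom nlH_l$,
\begin{equation}\label{flat}
\sum_{p=0}^k\frac{(-1)^p}{p!}\int\phi^{(p)}(x\cdot m)\,(1-\nu\cdot m)^p\,S_{k-p}\,(pm+k\nu)\,d\Hn=0 .
\end{equation}
Suppose that the derivatives of $\phi$ alternate in sign, and that there are no folds. Then the $e$-components of all the terms with $p\ge1$ are nonnegative, because they involve only $S_0,\dots,S_{k-1}$. A version of \eqref{flat} with curved level sets thus gives both a Caccioppoli inequality and a sign for the defect in the weak limit of $H_k$.

Iterated integration by parts against Newton tensors is the tool of \cite{TW}. The blow-up at almost every point is in the spirit of M\"uller's theorem on distributional determinants \cite{Mu} and of Sch\"atzle's quadratic tilt-excess decay \cite{Scha}.

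\section{Notation and background}

We write $|E|$ for Lebesgue measure, $B_r$ for the open ball of radius $r$ centred at the origin, and $\partial^*E$ and $\nu_E$ for the reduced boundary and its exterior normal. For matrices, $T:Q=\tr(T^{\mathsf T}Q)$ and $T(u,v)=Tu\cdot v$. Boundary integrals are taken with respect to $\Hn$. For geometric measure theory we refer to \cite{Fed}.

We use Alexandrov's differentiability theorem in the following form. At almost every point, a semiconvex function has a second-order Taylor expansion, and its gradient is differentiable relative to its domain, with the same Hessian.

\subsection{Newton tensors}
Let $\nu$ be a unit vector and $P=I-\nu\otimes\nu$. A \emph{shape operator at $\nu$} is a symmetric matrix $A$ with $A\nu=0$. Let $S_l=\binom nlH_l$ be the $l$-th elementary symmetric function of the eigenvalues of $A$ on $\nu^\perp$, with $S_0=1$. The Newton tensors are the symmetric matrices
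\begin{equation}\label{newton}
T_0=P,\qquad T_{l+1}=S_{l+1}P-T_lA .
\end{equation}
They satisfy $T_l\nu=0$, $\tr T_l=(n-l)S_l$ and $T_l:A=(l+1)S_{l+1}$. On a smooth hypersurface, with $A=D\nu$, they are divergence free \cite{Re}. We recall two properties of the G\aa rding cones (see \cite{CNS,MR}): if $S_1,\dots,S_l\ge0$, then
\begin{equation}\label{garding}
T_0,\dots,T_{l-1}\ge0\qquad\text{and}\qquad H_1\ge H_2^{1/2}\ge\dots\ge H_l^{1/l}.
\end{equation}
In particular, $(k-1)$-convexity gives $|T_l|\le nS_l$ for $l\le k-2$. It gives no pointwise control of $T_{k-1}$.

\subsection{Sobolev domains and distributional curvature}
Let $\Omega$ be a $W^{2,k-1}$-domain. Condition (N) means that the graph maps send Lebesgue null sets to $\Hn$-null sets. By the area formula, $\Hn(\partial\Omega\setminus\partial^*\Omega)=0$. The normal $\nu$ and its approximate differential $A$ are defined $\Hn$ a.e., and are given in charts by the usual formulae. Sign conditions on the curvatures are understood $\Hn$ a.e.

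\begin{lemma}\label{ibp}
Let $X\in C^1(\R^{n+1}\times\R^{n+1},\R^{n+1})$, evaluated below at $(x,\nu(x))$. For $0\le l\le k-2$,
\begin{equation}\label{ibp1}
\int_{\partial\Omega}T_l:D_xX+(S_{l+1}P-T_{l+1}):D_\nu X=(l+1)\int_{\partial\Omega}S_{l+1}\,X\cdot\nu .
\end{equation}
If $X\cdot\nu=0$ and $D_\nu X$ is skew-symmetric, then also $\int_{\partial\Omega}T_{k-1}:D_xX=0$.
\end{lemma}

\begin{proof}
By a partition of unity in $x$ we may assume that $X$ is supported in one chart, where $\partial\Omega$ is the graph of $u$. If $u$ is smooth, then for every $l$ the tangential divergence of $T_lX$ equals
\[
T_l:D_xX+(T_lA):D_\nu X-(T_l:A)\,X\cdot\nu .
\]
Integration gives both statements. In general we mollify $u$. Since $|A|\le|D^2u|/\sqrt{1+|\nabla u|^2}$, each integrand in the statement, multiplied by the area element, is a continuous function of the $2$-jet of $u$ bounded by $C(1+|\nabla u|+|D^2u|^{k-1})$. Hence the integrals converge.
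\end{proof}

\begin{definition}\label{def weak}
For $X\in C^1(\R^{n+1},\R^{n+1})$ we set
\[
\bH_k(\Omega)[X]=\frac1{k\binom nk}\int_{\partial\Omega}T_{k-1}:DX .
\]
We call $\Omega$ a \emph{critical point of $\int H_{k-1}$ at fixed volume} if there is $\lambda\in\R$ such that $\bH_k(\Omega)[X]=\lambda\int_{\partial\Omega}X\cdot\nu$ for all smooth $X$.
\end{definition}

\begin{remark}\label{rmk weak}
Let $\Phi_t$ be the flow of a smooth field $X$. Reilly's formula \cite{Re} reads
\[
\frac d{dt}\Big|_{t=0}\int_{\Phi_t(\partial\Omega)}H_{k-1}=(n-k+1)\,\bH_k(\Omega)[X].
\]
Pulled back to $\partial\Omega$, the integrand on the left is a polynomial in $A$ of degree at most $k-1$, with coefficients smooth in $(t,x,\nu)$. So the formula extends to $W^{2,k-1}$-domains by the approximation above. This justifies the terminology.

If the charts are of class $W^{2,k}$, then \eqref{ibp1} holds for $l=k-1$ too, and $\bH_k(\Omega)[X]=\int H_kX\cdot\nu$. Graphs of class $W^{2,n}$ always satisfy (N); see \cite[Section 7]{SV}. Thus a domain with $W^{2,n}$ charts and $H_k=\lambda$ a.e.\ is a critical point.
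\end{remark}

\begin{lemma}\label{mass}
If $\Omega\subseteq B_R$ is $(k-1)$-convex, then
\[
\int_{\partial\Omega}H_{k-1}=\bH_k(\Omega)[x],\qquad\int_{\partial\Omega}H_l\le R\int_{\partial\Omega}H_{l+1}\quad(0\le l\le k-2),
\]
and $|\bH_k(\Omega)[X]|\le C(n)\|X\|_{C^2}\int_{\partial\Omega}(H_{k-1}+H_{k-2})$.
\end{lemma}

\begin{proof}
The first formula follows from $\tr T_{k-1}=(n-k+1)S_{k-1}$. Taking $X=x$ in \eqref{ibp1} gives $\int H_l=\int H_{l+1}\,x\cdot\nu$. For the last estimate, apply \eqref{ibp1} with $l=k-2$ to the field $DX(x)\nu$.
\end{proof}

\subsection{Supporting quadrics}\label{quadrics}
Let $A_0$ be a shape operator at $\nu_0$, and let $P_0=I-\nu_0\otimes\nu_0$. For $0\le\eps\le1$ let $w_\eps$ be the signed distance from the quadric $\{x\cdot\nu_0+\frac12(A_0+2\eps P_0)(x,x)=0\}$, with $\nabla w_\eps(0)=\nu_0$. These functions are smooth and uniformly bounded in $C^3$ on a fixed ball around $0$, and
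\begin{equation}\label{taylor}
\begin{aligned}
w_\eps(x)&=x\cdot\nu_0+\tfrac12A_0(x,x)+\eps|P_0x|^2+O(|x|^3),\\
\nabla w_\eps(x)&=\nu_0+(A_0+2\eps P_0)x+O(|x|^2).
\end{aligned}
\end{equation}
We say that $(\nu_0,A_0)$ \emph{supports} a closed set $F$ at $0\in F$ if $w_0(x)\ge-o(|x|^2)$ as $x\to0$ in $F$. Support at other points is defined by translation. In this case, for each $\eps>0$,
\begin{equation}\label{strict}
w_\eps(x)\ge\tfrac\eps2|x|^2\qquad\text{for all $x\in F$ near $0$.}
\end{equation}
Indeed, if $|x\cdot\nu_0|\le|x|/2$ this follows from \eqref{taylor}. Otherwise $|w_0(x)|\ge|x|/3$, so that $w_0(x)\ge|x|/3$.

For an open set we denote by $d$ the distance from its complement. We denote by $\xi$ the nearest point projection onto the complement, which is defined almost everywhere.

\begin{lemma}\label{cover}
Let $\Omega$ be a $W^{2,k-1}$-domain with $H_1\ge0$. For every Borel set $W$ and every $s>0$,
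\[
|\{y\in\Omega:\ \xi(y)\in W,\ d(y)\le s\}|\le s\,\Hn(W\cap\partial\Omega).
\]
\end{lemma}

\begin{proof}
We first show that $\tr A_0\ge0$ whenever $(\nu_0,A_0)$ supports $F=\R^{n+1}\setminus\Omega$ at a point, say at $0$. If not, choose $\eps>0$ so small that $w=w_\eps$ has $\Delta w<0$ near $0$. In a chart, extend $\nu$ to a field $\bar\nu\in W^{1,1}$ which is constant on vertical lines. Then $\dv\bar\nu=S_1\ge0$. For small $\eta>0$, by \eqref{strict}, the restriction of $f=(\eta-w)_+^2$ to $F$ is supported near $0$. The divergence theorem on $F$, applied to $f(\bar\nu-\nabla w)$ after mollifying $\bar\nu$ horizontally, gives
\[
\int_F2(\eta-w)_+(1-\bar\nu\cdot\nabla w)+f\,(\dv\bar\nu-\Delta w)\,dx=-\int_{\partial\Omega}f\,(1-\nu\cdot\nabla w).
\]
The left side is positive and the right side is not, a contradiction.

The function $d$ is locally semiconcave in $\Omega$. Let $y$ be a point as in Alexandrov's theorem, and put
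\[
t=d(y),\quad m=-\nabla d(y),\quad x=\xi(y)=y+tm,\quad Q=-D^2d(y).
\]
Then $Qm=0$, and $I+tQ\ge0$ because $d\le|\cdot-x|$ with equality at $y$. The map $(\xi,d)$ has $(n+1)$-dimensional Jacobian $\det(I+tQ)$ at $y$. We claim that this is at least $1$.

For $\delta>0$ put $Q'=Q+\delta(I-m\otimes m)$ and $A'=Q'(I+tQ')^{-1}$. Let $x+v+\sigma m\in F$ be close to $x$, with $v\perp m$, and let $z=(I+tQ')^{-1}v$. The distance of this point from $y+z$ is at least $d(y+z)\ge t-\frac12Q'(z,z)$. Squaring, and using $v-z=tQ'z$, we obtain
\[
\sigma+\frac{\sigma^2}{2t}+\frac12A'(v,v)\ge0 .
\]
Hence $(m,A')$ supports $F$ at $x$, and $\tr A'\ge0$. Since $I-tA'=(I+tQ')^{-1}$ is positive definite, the arithmetic-geometric mean inequality gives $\det(I+tQ')\ge1$. The claim follows as $\delta\to0$.

If $x\in\partial^*\Omega$, then $m=\nu(x)$. So every point of $\partial^*\Omega\times(0,s]$ has at most one preimage under $(\xi,d)$. Since $\Hn(\partial\Omega\setminus\partial^*\Omega)=0$, the area formula and \cite[3.2.23]{Fed} prove the lemma.
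\end{proof}

\section{An integral identity}\label{sec identity}

Let $w$ be a smooth function with $|\nabla w|=1$ on an open set $V$, and let $e$ be a unit vector. Put $m=\nabla w$ and $M=D^2w$, so that $Mm=0$. We define the following functions of $(x,\nu)$:
\begin{gather*}
a=m\cdot e,\qquad b=\nu\cdot e,\qquad q=1-\nu\cdot m,\\
Z=qe+bm,\qquad Y=bM\nu-M(\nu,\nu)e,\qquad\beta=P:D_xZ,\qquad\gamma=D_xY .
\end{gather*}
We have $D_xZ=bM-e\otimes M\nu$ and $D_\nu Z=m\otimes e-e\otimes m$. For $|\nu|=1$,
\begin{equation}\label{algebra}
q=\tfrac12|\nu-m|^2,\qquad Z\cdot\nu=b,\qquad Y\cdot\nu=0,\qquad P(m,Z)=q(a+b).
\end{equation}
Differentiating $Mm=0$ gives $(\partial_iM)m=-M^2e_i$. Therefore
\begin{equation}\label{pole}
\beta=a\tr M\quad\text{and}\quad\gamma=-aM^2\qquad\text{at }\nu=m .
\end{equation}

\begin{theorem}\label{identity}
Let $\Omega$ be a $W^{2,k-1}$-domain. Suppose that $\phi\in C^k(\R)$ vanishes on $[\eta,\infty)$ and that $\partial\Omega\cap\{w\le\eta\}$ is a compact subset of $V$. Put $f_p=(-1)^p\phi^{(p)}(w)$ and
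\[
G_p=\int_{\partial\Omega}f_p\,q^p\,S_{k-p}\,(pa+kb).
\]
Then
\begin{equation}\label{main}
\int_{\partial\Omega}T_{k-1}:D(f_0e)+\sum_{p=1}^k\frac{G_p}{p!}=\int_{\partial\Omega}f_0\,(\beta S_{k-1}+\gamma:T_{k-2})+\mathcal R,
\end{equation}
where
\[
|\mathcal R|\le C(n)\sup_V|M|\;\sum_{p=1}^{k-1}\int_{\partial\Omega}|f_p|\,q^p\,|T_{k-1-p}| .
\]
\end{theorem}

\begin{proof}
All integrals are over $\partial\Omega\cap V$. We have $\nabla f_p=-f_{p+1}m$. For $1\le p\le k$ set
\[
J_p=\int f_p\,q^{p-1}\,T_{k-p}(m,Z).
\]
The field $f_0(Z-e)$ is orthogonal to $\nu$ and has a skew-symmetric $\nu$-derivative. The last statement of Lemma \ref{ibp} gives
\begin{equation}\label{top}
\int T_{k-1}:D(f_0e)=\int T_{k-1}:D_x(f_0Z)=-J_1+\int f_0\,T_{k-1}:D_xZ .
\end{equation}
The matrices $D_\nu Y=bM+M\nu\otimes e-2e\otimes M\nu$ and $D_xZ$ have the same symmetric part. So \eqref{ibp1}, with $l=k-2$ and $X=f_0Y$, gives
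\begin{equation}\label{second}
\int f_0\,T_{k-1}:D_xZ=\int f_0\,(\beta S_{k-1}+\gamma:T_{k-2})-\int f_1\,T_{k-2}(m,Y).
\end{equation}

Next let $1\le p\le k-1$, and apply \eqref{ibp1} with $l=k-1-p$ and $X=f_pq^pZ$. Up to a skew-symmetric matrix, $D_\nu X=-pf_pq^{p-1}Z\otimes m$. With $R_p=\int f_p\,T_{k-1-p}:D_x(q^pZ)$ and \eqref{algebra}, we find
\[
-J_{p+1}+R_p-p\int f_pq^pS_{k-p}(a+b)+pJ_p=(k-p)\int f_pq^pS_{k-p}\,b .
\]
That is, $pJ_p=G_p+J_{p+1}-R_p$. Since $T_0=P$, \eqref{algebra} also gives $kJ_k=G_k$. Hence
\[
J_1=\sum_{p=1}^k\frac{G_p}{p!}-\sum_{p=1}^{k-1}\frac{R_p}{p!}.
\]
Together with \eqref{top} and \eqref{second}, this proves \eqref{main} with
\[
\mathcal R=\sum_{p=1}^{k-1}\frac{R_p}{p!}-\int f_1\,T_{k-2}(m,Y).
\]
Finally, $T_l:D_x(q^pZ)=q^p\,T_l:D_xZ-pq^{p-1}T_l(M\nu,Z)$ and $T_l=PT_lP$. The estimate of $\mathcal R$ follows from
\[
|Pm|+|PZ|\le C\sqrt q,\qquad|M\nu|+|Y|\le C|M|\sqrt q .\qedhere
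\]
\end{proof}

If $w$ is linear, then $\beta$, $\gamma$ and $\mathcal R$ vanish, and we obtain \eqref{flat}.

\section{The curvature of a weak limit}

In this section $\Omega_j\subseteq B_R$ and $E$ are as in Theorem \ref{thmA}, except that $\lambda$ may be any continuous function. We pass to subsequences without relabelling.

\subsection{Limit measures and contact points}
By (2) and Lemma \ref{mass}, the integrals $\int_{\partial\Omega_j}S_l$ are bounded for $0\le l\le k-1$. By the same lemma, (2) extends to all $X\in C^2_c$. We may assume that the images of $S_l\,\Hn\restrict\partial\Omega_j$ and $T_l\,\Hn\restrict\partial\Omega_j$ under $x\mapsto(x,\nu_j(x))$ converge weakly on $\R^{n+1}\times\mathbf S^n$, respectively to measures
\[
\mu_l\ge0\quad(0\le l\le k-1),\qquad\tau_l\quad(0\le l\le k-2),\qquad\text{with }|\tau_l|\le n\mu_l .
\]
We write $\bar\mu_l$ and $\bar\tau_l$ for their projections to $\R^{n+1}$. By (1), $\bar\mu_0=\Hn\restrict\partial^*E$, and the projection of $\nu\,\mu_0$ is $\nu_E\,\Hn\restrict\partial^*E$.

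We may also assume that $d_j=\dist(\cdot,\R^{n+1}\setminus\Omega_j)$ converges uniformly to $d=\dist(\cdot,F)$ for a closed set $F$. Put $U=\R^{n+1}\setminus F$, and let $\xi$ be the nearest point projection onto $F$. All the measures above are supported over $F$.

\begin{lemma}\label{lusin}
We have $|E\triangle U|=0$, and $|U\cap\xi^{-1}(W)|\le R\,\Hn(W\cap\partial^*E)$ for every Borel set $W$.
\end{lemma}

\begin{proof}
Every point of $U$ lies in $\Omega_j$ for large $j$. On $\Omega_j\setminus U$ we have $d_j\le\|d_j-d\|_\infty$, so $|\Omega_j\setminus U|\to0$ by Lemma \ref{cover}. This proves the first statement. The projections $\xi_j$ associated with $\Omega_j$ converge to $\xi$ almost everywhere. For continuous $g\ge0$, Fatou's lemma and Lemma \ref{cover} give
\[
\int_Ug\circ\xi\,dx\le\liminf_j\int_{\Omega_j}g\circ\xi_j\,dx\le R\lim_j\int_{\partial\Omega_j}g=R\int_{\partial^*E}g .\qedhere
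\]
\end{proof}

For $x\in\partial^*E$ let $\rho(x)=\max\{t\ge0:d(x-t\nu_E(x))=t\}$. The \emph{contact set} is
\[
\Sigma=\{x\in\partial^*E:\rho(x)>0\}.
\]

\begin{lemma}\label{contact}
The set $\Sigma$ is a countable disjoint union of Borel sets $\Sigma_i$, each contained in a Lipschitz graph $\Gamma_i$, with the following properties. For $\Hn$ a.e.\ $x\in\Sigma_i$ there is a shape operator $A(x)$ at $\nu_E(x)$ such that, after translating $x$ to $0$,
\begin{equation}\label{jet}
(\nu_E(x),A(x))\text{ supports $F$ at $0$},\qquad w_0(z)=o(|z|^2)\text{ on }\Gamma_i,\qquad\rho(x)A(x)\le I .
\end{equation}
Moreover, for every $s\ge0$,
\begin{equation}\label{tube}
|\{d>s\}|\le\int_{\Sigma\cap\{\rho>s\}}\int_s^{\rho(x)}\det(I-tA(x))\,dt\,d\Hn(x).
\end{equation}
\end{lemma}

\begin{proof}
Split $\Sigma$ into countably many Borel sets such that on each of them, for some $t>0$ and in suitable orthonormal coordinates,
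\[
\rho(x)\ge t,\qquad|x|<t/10,\qquad|\nu_E(x)-e_{n+1}|<1/10 .
\]
Fix one such set $\Sigma_i$. For $x\in\Sigma_i$, the open ball of radius $t$ centred at $x-t\nu_E(x)$ lies in $U$. Over the disc $\{|z'|<t/2\}$ its upper hemisphere is the graph of a function $g_x$, and these functions are uniformly bounded in $C^2$. So $g=\sup_xg_x$ is Lipschitz and semiconvex, and $F\cap B_{t/2}\subseteq\{z_{n+1}\ge g(z')\}$. It follows that $\Sigma_i$ lies in the graph $\Gamma_i$ of $g$, and that $\nu_E$ is the upward normal of $\Gamma_i$ wherever the latter exists.

Let $A(x)$ be the shape operator of $\Gamma_i$ given by Alexandrov's theorem. The first two properties in \eqref{jet} follow at once. The third holds at density points of $\Sigma_i$ in $\Gamma_i$, since $\Sigma_i$ avoids the open ball of radius $\rho(x)$ centred at $x-\rho(x)\nu_E(x)$.

Up to a null set, $\Sigma$ is a countable union of sets on which $\nu_E$ is Lipschitz with approximate differential $A$. By Lemma \ref{lusin}, almost every $y\in U$ has its nearest point $x$ in this union. Then $y=x-d(y)\nu_E(x)$ with $d(y)\le\rho(x)$. The area formula for $(x,t)\mapsto x-t\nu_E(x)$ gives \eqref{tube}.
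\end{proof}

\subsection{The pointwise inequality}

\begin{theorem}\label{pointwise}
For $\Hn$ a.e.\ $x\in\Sigma$,
\[
H_1(A(x)),\dots,H_{k-1}(A(x))\ge0\qquad\text{and}\qquad H_k(A(x))\ge\lambda(x).
\]
Moreover $\int_\Sigma H_{k-1}(A)\le\lim_j\int_{\partial\Omega_j}H_{k-1}$.
\end{theorem}

\begin{proof}
Fix $i$, and decompose $\bar\mu_l$ and $\bar\tau_l$ with respect to $\Hn\restrict\Gamma_i$. Let $\theta_l$ and $\Theta_l$ be the densities of the absolutely continuous parts. Almost every point of $\Sigma_i$ satisfies \eqref{jet} and \eqref{nofold}, is a Lebesgue point of all these densities with $\theta_0=1$, and is a point where the singular parts have zero $n$-dimensional density.

Fix such a point and translate it to $0$. Let $\nu_0$ and $A_0$ be its normal and shape operator, and let $\theta_l$, $\Theta_l$ now denote the values at $0$. Let $e$ and $c_0$ be as in \eqref{nofold}. We use the functions $w_\eps$ of Section \ref{quadrics}, and write $m_\eps=\nabla w_\eps$ and $q_\eps=1-\nu\cdot m_\eps$. For every $\eps>0$, as $r\to0$,
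\begin{equation}\label{density}
\bar\mu_l(B_r)\le Cr^n,\qquad\bar\mu_l(B_r\cap\{w_0>\eps r^2\})=o(r^n).
\end{equation}
Below, $0<\eps\le1$ and $r$ is small depending on $\eps$. The constants $C$ depend on neither $\eps$ nor $r$. By \eqref{taylor},
\begin{equation}\label{compare}
q_0\le2q_\eps+C\eps^2r^2\quad\text{and}\quad q_\eps\le2q_0+C\eps^2r^2\qquad\text{over }B_{3r}.
\end{equation}

\emph{Step 1: a Caccioppoli inequality.} We use Section \ref{sec identity} with
\[
V=B_{3r},\qquad w=w_\eps,\qquad\eta=\eps r^2,\qquad\phi(t)=(1-t/\eta)_+^{k+1}.
\]
If $h=(1-w_\eps/\eta)_+$, then $f_p=\frac{(k+1)!}{(k+1-p)!}\,\eta^{-p}h^{k+1-p}\ge0$. By \eqref{strict}, $h\le1$ on $F\cap V$, and $w_\eps\ge2\eta$ on $F\cap(\overline B_{3r}\setminus B_{2r})$. Since $d_j\to d$, it follows that $\partial\Omega_j\cap V\cap\{w_\eps\le\eta\}\subseteq B_{2r}$ for large $j$. So Theorem \ref{identity} applies to $\Omega_j$.

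Let $j\to\infty$ in \eqref{main}. For the first term we use (2), with the field $f_0e$ cut off in $B_{3r}\setminus B_{2r}$. By \eqref{nofold}, on the support of each $\mu_l$ over $V$ we have $pa+kb\ge a+kb\ge c_0/2$ for $p\ge1$. We obtain, with all integrals taken over $B_{2r}\times\mathbf S^n$,
\begin{multline}\label{limit}
k\binom nk\int\lambda f_0\,b\,d\mu_0+\frac{c_0}{2\,k!}\sum_{p=1}^k\int f_p\,q_\eps^p\,d\mu_{k-p}\\
\le\int f_0\,\beta\,d\mu_{k-1}+\int f_0\,\gamma:d\tau_{k-2}+C\sum_{p=1}^{k-1}\int f_p\,q_\eps^p\,d\mu_{k-1-p}.
\end{multline}
The three integrals containing $f_0$ are at most $Cr^n$ in absolute value. For $1\le p\le k-1$ and $\delta>0$,
\[
h^{k+1-p}(q_\eps/\eta)^p\le\delta\,h^{k-p}(q_\eps/\eta)^{p+1}+\delta^{-p}h^{k+1}.
\]
With a small fixed $\delta$, the last sum in \eqref{limit} is therefore absorbed by the sum on the left, at the cost of $Cr^n$. Thus
\begin{equation}\label{cacc}
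\sum_{p=1}^k\int f_p\,q_\eps^p\,d\mu_{k-p}\le Cr^n .
\end{equation}

\emph{Step 2: decay of the tilt.} On $B_r\cap\{w_0\le\eps r^2\}$ we have $w_\eps\le3\eps r^2$. We apply \eqref{cacc} with $2r$ in place of $r$, so that $h\ge1/4$ on this set. With \eqref{compare} we get
\begin{equation}\label{tilt}
\int_{B_r\cap\{w_0\le\eps r^2\}}q_0^{\,k-l}\,d\mu_l\le C(\eps r^2)^{k-l}r^n\qquad(0\le l\le k-1).
\end{equation}
Let $K_r=B_r\cap\{w_0\le r^2\}$. We claim that
\begin{equation}\label{decay}
\int_{K_r}q_0^{\,s}\,d\mu_l=o(r^{n+2s})\qquad\text{whenever }0<s<k-l .
\end{equation}
Split $K_r$ at the level $w_0=\eps r^2$ and use H\"older's inequality. By \eqref{tilt}, the lower part contributes at most $C\eps^sr^{n+2s}$. The upper part has measure $o(r^n)$ by \eqref{density}, so by \eqref{tilt} with $\eps=1$ it contributes $o(r^{n+2s})$. Since $\eps$ is arbitrary, the claim follows.

Taking $s=1/2$ and using \eqref{density} again, we find $\int_{B_r}|\nu-\nu_0|\,d\mu_l=o(r^n)$ for all $l\le k-1$. This has the following consequence. Let $\Psi_r$ be uniformly bounded Borel functions vanishing outside $B_{2r}$. Suppose that $\Psi_r(x)-\Psi(x/r)\to0$ uniformly on $\Gamma_i$, for some $\Psi\in C_c(B_2)$. Then, for every continuous $g$,
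\begin{equation}\label{blowup}
r^{-n}\int\Psi_r(x)\,g(x,\nu)\,d\mu_l\longrightarrow\theta_l\,g(0,\nu_0)\int_{\nu_0^\perp}\Psi\,d\Hn .
\end{equation}
The same holds with $\tau_l$ and $\Theta_l$ in place of $\mu_l$ and $\theta_l$.

\emph{Step 3: identification of the densities.} We show that
\begin{equation}\label{ident}
\theta_l=S_l(A_0)\quad(0\le l\le k-1),\qquad\Theta_l=T_l(A_0)\quad(0\le l\le k-2).
\end{equation}
For $l=0$ this follows from $\theta_0=1$, $\tau_0=P\mu_0$ and \eqref{blowup}.

Choose $\chi\in C_c^\infty(B_1)$ with $\int_{\nu_0^\perp}\chi=1$, and $\zeta\in C_c^\infty(-1,1)$ with $\zeta(0)=1$. Put $\psi(x)=\chi(x/r)\,\zeta(w_0(x)/r^2)$. Let $0\le l\le k-2$ and let $Q$ be a constant matrix. Formula \eqref{ibp1} on $\partial\Omega_j$, with $X=\psi\,Q(\nu-m_0)$, reads
\begin{multline*}
\int\psi\,\big[(S_{l+1}P-T_{l+1}):Q-T_l:(Q\,D^2w_0)\big]\\
=(l+1)\int\psi\,S_{l+1}\,Q(\nu-m_0)\cdot\nu-\int T_l\big(\nabla\psi,Q(\nu-m_0)\big).
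\end{multline*}
We have $|P\nabla\psi|\le C(r^{-1}+r^{-2}\sqrt{q_0})$. As $j\to\infty$, the absolute value of the right side is therefore asymptotically at most
\[
C\int_{K_r}\sqrt{q_0}\,d\mu_{l+1}+C\int_{K_r}\Big(\frac{\sqrt{q_0}}r+\frac{q_0}{r^2}\Big)d\mu_l .
\]
This is $o(r^n)$ by \eqref{decay}, because $k-l\ge2$.

We divide by $r^n$ and use \eqref{blowup} on the left side. For $Q=I$ the bracket equals $(l+1)S_{l+1}-T_l:D^2w_0$, and we obtain
\[
(l+1)\,\theta_{l+1}=\Theta_l:A_0\qquad(0\le l\le k-2).
\]
For $l\le k-3$ we may take any $Q$, and we obtain $\Theta_{l+1}=\theta_{l+1}P_0-\Theta_lA_0$. By \eqref{newton} and induction, these relations prove \eqref{ident}.

In particular $S_l(A_0)\ge0$ for $l\le k-1$. Also $\bar\mu_{k-1}\ge S_{k-1}(A)\,\Hn\restrict\Sigma$, which is the last assertion of the theorem.

\emph{Step 4: the inequality for $H_k$.} We return to \eqref{limit} and discard the sum on the left, which is nonnegative. The integrands in the sum on the right vanish outside $K_{2r}$, and $f_p\le C(\eps r^2)^{-p}$ on $F$. By \eqref{compare}, and by \eqref{decay} with $s=p$ and $l=k-1-p$,
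\[
\limsup_{r\to0}\,r^{-n}\int f_p\,q_\eps^p\,d\mu_{k-1-p}\le C\eps^p\qquad(1\le p\le k-1).
\]
By \eqref{taylor} and \eqref{jet}, formula \eqref{blowup} applies to $\Psi_r=f_0\mathbf 1_{B_{2r}}$, with $\Psi(y)=(1-|y|^2)_+^{k+1}$. This $\Psi$ does not depend on $\eps$. We divide \eqref{limit} by $r^n$ and let $r\to0$. Put $a_0=\nu_0\cdot e>0$ and $M_\eps=A_0+2\eps P_0$. From \eqref{pole} and \eqref{ident} we get
\[
k\binom nk\lambda(0)\,a_0\le a_0\big[S_{k-1}(A_0)\tr M_\eps-T_{k-2}(A_0):M_\eps^2\big]+C\eps .
\]
As $\eps\to0$, the bracket tends to $T_{k-1}(A_0):A_0=kS_k(A_0)$. Hence $H_k(A_0)\ge\lambda(0)$.
\end{proof}

\section{Sphere theorems}

We now follow Montiel and Ros \cite{MR}. The equality case is read off from the volumes of the inner parallel sets, an idea used in \cite{JN} for $k=1$.

\begin{proof}[Proof of Theorem \ref{thmA}]
Hypothesis (2), for a field equal to $x$ near $\overline B_R$, and Lemma \ref{mass} give
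\begin{equation}\label{mink}
\lambda(n+1)|E|=\lim_j\int_{\partial\Omega_j}H_{k-1}\ge R^{1-k}\,\Hn(\partial^*E)>0 .
\end{equation}
So $\lambda>0$. On $\Sigma$ we write $H_l$ for $H_l(A)$. By Theorem \ref{pointwise} and \eqref{garding}, almost everywhere on $\Sigma$ we have $H_1>0$ and $H_1H_{k-1}\ge H_k\ge\lambda$. By \eqref{jet}, $\rho\le1/H_1$, and $\det(I-tA)\le(1-tH_1)^n$ for $0\le t\le\rho$. Using Lemma \ref{lusin}, \eqref{tube}, Theorem \ref{pointwise} and \eqref{mink}, we obtain
\begin{align*}
(n+1)|E|&\le(n+1)\int_\Sigma\int_0^\rho\det(I-tA)\,dt\,d\Hn\\
&\le\int_\Sigma\frac1{H_1}\le\frac1\lambda\int_\Sigma H_{k-1}\le(n+1)|E| .
\end{align*}
All these inequalities are equalities. The second gives $A=H_1P$ and $\rho=1/H_1$ almost everywhere on $\Sigma$. The third then gives $H_1^k=\lambda$. With $r_0=\lambda^{-1/k}$, we conclude that $\rho=r_0$ a.e.\ on $\Sigma$ and that $(n+1)|E|=r_0\Hn(\Sigma)$. Now \eqref{tube} becomes
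\[
|\{d>r_0-s\}|\le(s/r_0)^{n+1}|E|\qquad(0<s<r_0).
\]

Let $L=\{d\ge r_0\}$. The set $\{d>r_0-s\}$ contains the ball of radius $s$ around each point of $L$. Letting $s\to0$, we see that $L$ is finite and that $\#L\cdot|B_{r_0}|\le|E|$. On the other hand, almost every point of $E$ lies on a segment from some $x\in\Sigma$ to $x-r_0\nu_E(x)\in L$. So the balls of radius $r_0$ centred in $L$ cover almost all of $E$. Comparing volumes, they are disjoint and their union is $E$ up to a null set. The last assertion follows from \eqref{mink}, since $\lambda(n+1)|E|=r_0^{1-k}\Hn(\partial^*E)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thmB} and \ref{thmC}]
We verify (1) and (3). Convergence in volume is clear. Fix one of the cylinders $O\times J$, with axis $e$ and coordinates $(x',x_{n+1})$. There $\nu_j\cdot e\ge0$. Also $\nu_\Omega\cdot e>0$ a.e.\ on $\partial^*\Omega$, because $u\in W^{1,1}$. This gives (3).

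By (2) and Lemma \ref{mass}, $\int_{\partial\Omega_j}(1+H_1)$ is bounded. Let $0\le\chi\in C_c^\infty(O)$ and $v\in C^\infty(O)$. In the cylinder, apply \eqref{ibp1} with $l=0$ to $X=\chi(x')(x_{n+1}-v(x'))e$, cut off vertically away from the graph of $u_j$. The measure $(\nu_j\cdot e)\,\Hn\restrict\partial\Omega_j$ is nonnegative and projects to Lebesgue measure on $O$. Therefore
\begin{align*}
\int_{\partial\Omega_j\cap(O\times J)}\chi&\le\int_{\partial\Omega_j\cap(O\times J)}\chi\,(\nu_j\cdot e)\;\nu_j\cdot(e-\nabla v)+C\sup_{\operatorname{spt}\chi}|u_j-v|\\
&\le\int_O\chi\sqrt{1+|\nabla v|^2}\,dx'+C\sup_{\operatorname{spt}\chi}|u_j-v|,
\end{align*}
with $C$ independent of $j$ and $v$. Let $j\to\infty$, and then let $v\to u$ locally uniformly and in $W^{1,1}_{\rm loc}$. Together with the lower semicontinuity of perimeter, this shows that every weak limit of $\Hn\restrict\partial\Omega_j$ equals $\Hn\restrict\partial^*\Omega$ in each cylinder. All the boundaries lie in a fixed compact subset of the union of the cylinders, so (1) follows.

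By Theorem \ref{thmA}, $\Omega$ agrees up to a null set with a finite union of disjoint open balls. Both sets are the interiors of their closures, so they coincide. Since $\Omega$ is connected, there is one ball. Theorem \ref{thmC} is the case $\Omega_j=\Omega$.
\end{proof}

\section{Sequences with folds}

For $k\ge2$, a cloud of small convex bodies can carry a definite amount of $T_{k-1}$ while having almost no area. Placed along a boundary, it acts as a membrane which can hold a non-round shape in equilibrium.

\begin{theorem}\label{example}
For all $2\le k\le n$ there are a smooth convex body $E$ which is not a ball, and uniformly bounded sets $\Omega_j$, each a finite union of convex $C^{1,1}$-domains with disjoint closures, such that hypotheses \textup{(1)} and \textup{(2)} of Theorem \ref{thmA} hold with $\lambda=2$.
\end{theorem}

\begin{proof}
Let $E$ be a non-round smooth body of revolution which is $C^2$-close to the unit ball and coincides with it near the poles. Let $v$ be the unit tangent to the meridians, $\kappa_1$ their curvature, and $\kappa_2$ the other principal curvature. On $\partial E$ define
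\[
N_0=\frac1{\kappa_2}P+\frac{\kappa_2-\kappa_1}{(n-1)\kappa_2^2}\,(P-v\otimes v).
\]
Then $N_0:A=n$. If $\varrho$ is the distance from the axis, the Codazzi equation $\partial_v\kappa_2=(\kappa_1-\kappa_2)\,\partial_v\varrho/\varrho$ shows that $N_0$ is divergence free. Hence $\int_{\partial E}N_0:DX=n\int_{\partial E}X\cdot\nu$. Put $c=\binom{n-1}{k-1}$ and $N=2cN_0-T_{k-1}$. Then
\[
\frac1{k\binom nk}\int_{\partial E}(T_{k-1}+N):DX=2\int_{\partial E}X\cdot\nu .
\]
It suffices to approximate $N\,\Hn\restrict\partial E$ weakly by the measures $T_{k-1}\Hn$ of finite disjoint families of convex $C^{1,1}$-bodies, lying in a bounded region outside $\overline E$, whose total area tends to zero. We then take for $\Omega_j$ the union of the interiors of $E$ and of these bodies.

Let $\ell=n-k+1$, so that $1\le\ell<n$. A positive semidefinite matrix whose eigenvalues do not exceed $1/\ell$ times its trace is a nonnegative combination of orthogonal projections of rank $\ell$. This applies to $N$, which is close to $cP$. So $N\,\Hn\restrict\partial E$ is a weak limit of finite sums of measures $t\,\Pi\,\delta_y$, where $t>0$, $\Pi$ is a projection of rank $\ell$, and the points $y\notin\overline E$ are distinct. By a diagonal argument, it is enough to approximate one such measure.

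For a convex $C^{1,1}$-body $K$ let $\Theta(K)=\int_{\partial K}T_{k-1}=k\int_{\partial K}S_k\,\nu\otimes x$. Take for $K$ the $\delta$-neighbourhood of the unit disc in the range of $\Pi$. By symmetry, $\Theta(K)=\alpha\Pi+\alpha'(I-\Pi)$. Since $|(I-\Pi)x|\le\delta$ on $K$ and $\int_{\partial K}S_k$ is bounded, $\alpha'=O(\delta)$. The trace of $\Theta(K)$ is a positive multiple of the $\ell$-th intrinsic volume of $K$. Hence $\Theta(K)$ tends to a positive multiple of $\Pi$ as $\delta\to0$.

Finally fix $K$ and $t'>0$. We have $\Theta(\eps K)=\eps^\ell\,\Theta(K)$. A ball of radius $O(\eps^{k/(n+1)})$ around $y$ contains $\lfloor t'\eps^{-\ell}\rfloor$ disjoint translates of $\eps K$. Their measures $T_{k-1}\Hn$ add up to a measure converging to $t'\,\Theta(K)\,\delta_y$ as $\eps\to0$. Their total area is $O(\eps^{k-1})$, which tends to zero because $k\ge2$.
\end{proof}

\end{document}
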